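\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\ad}{ad}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}

\title{Poisson Structures Induced by Symplectic Lie Algebroids}
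\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Poisson structure need not be induced by a symplectic Lie algebroid, even locally and with no restriction on the rank or on the anchor.
The induced structures are exactly the Poisson transversals in twisted duals of Lie algebroids.
Our Local Structure Theorem states that an induced germ either is a Slodowy slice or contains a proper Poisson submanifold with abelian conormal bundle.
In particular, a germ with semisimple isotropy is induced if and only if it is linearizable.
We also prove that, among the holomorphic Poisson germs on $\bbC^3$ with an isolated zero, only $\mathfrak{sl}_2(\bbC)^\ast$ is induced.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Symplectic Lie algebroids entered deformation quantization with Nest and Tsygan~\cite{NT}, who extended to them the construction of Fedosov~\cite{Fed}.
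A symplectic Lie algebroid is a Lie algebroid $A\to M$ with a closed non-degenerate $2$-form $\omega$.
The anchor sends $\omega^{-1}$ to a Poisson structure on $M$, which we call \emph{induced} (the term \emph{quasi-symplectic} is used in~\cite{LS}).
An induced Poisson structure may be very singular, and yet it can be studied with symplectic methods.
A recent instance is the quantization by groupoid Toeplitz operators of Cren, Lescure and Mohsen~\cite{CLM}.

The supply of induced structures is large.
It contains the regular and the log-symplectic structures, the actions of triangular $r$-matrices, all linear Poisson structures, and all quotients of symplectic manifolds by free and proper symplectic actions.
How far it extends is not well understood, as is pointed out in~\cite{CLM}.
The basic question is the following.

\begin{quote}
\emph{Is every Poisson structure induced, at least locally, by a symplectic Lie algebroid?}
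\end{quote}

This paper answers the question in the negative, in the smooth, real analytic and holomorphic categories, and describes the reason for the failure.

{\bf Known obstructions.}
To our knowledge, the obstructions found so far all restrict the algebroid.
Manchon, Masmoudi and Roux~\cite{MMR} found quadratic Poisson structures which do not come from a classical $r$-matrix acting linearly.
Rankin~\cite{Ran} studies algebroids with generically injective anchor, and obtains obstructions at a zero from an abelian ideal of the isotropy Lie algebra.
Once the rank of $A$ is left free, the isotropy Lie algebra alone gives no obstruction, because the dual of every Lie algebra is induced.

{\bf Obstructions for arbitrary algebroids.}
We first identify the induced structures with the Poisson transversals in duals of Lie algebroids twisted by a $2$-cocycle (Theorem~\ref{theor:characterization}).
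The main result of the paper is then the Local Structure Theorem (Theorem~\ref{theor:structure}).
It says that, near a zero, an induced structure is either a Slodowy slice in a semisimple Lie algebra, or is also induced by an algebroid which is not transitive at that zero.
In the second case the zero lies on a proper Poisson submanifold whose ideal $I$ satisfies $\{I,I\}\subset I^2$.

Two consequences follow quickly.
A germ with semisimple isotropy is induced if and only if it is linearizable (Corollary~\ref{cor:semisimple}).
Further, the polynomial Poisson structure
\begin{equation}
\label{eq:A2}
\{x,y\}=3z^2,\qquad\{y,z\}=y,\qquad\{z,x\}=x
\end{equation}
is not induced on any neighbourhood of the origin of $\bbR^3$ or $\bbC^3$ (Example~\ref{ex:A2}).

Germs with zero linear part need other tools, and we treat them in the first dimension where they matter.
All holomorphic germs in dimension two are induced (Proposition~\ref{prop:plane}).
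By contrast, Theorem~\ref{theor:three} shows that a holomorphic germ in dimension three with an isolated zero is induced only if it is $\mathfrak{sl}_2(\bbC)^\ast$.

The proofs build on several known ideas.
The transitive case is a form of Weinstein's theorem that the two legs of a dual pair have anti-isomorphic transverse structures~\cite{We83}.
Reduction along abelian ideals is the classical inductive device of the orbit method (see~\cite{Dix}).
Our use of the monodromy groups of Crainic and Fernandes~\cite{CF03,CF04} is close to the observation of Fernandes, Ortega and Ratiu~\cite{FOR} that quotients of symplectic manifolds are integrable.

{\bf Structure of the paper.}
Section~\ref{sec:review} recalls Poisson transversals and symplectic Lie algebroids.
Section~\ref{sec:induced} characterizes induced structures.
Section~\ref{sec:structure} proves the Local Structure Theorem and gives the first counterexamples.
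Section~\ref{sec:three} classifies the induced germs with an isolated zero in dimension three.
Appendix~\ref{sec:periods} states the results from singularity theory used in that section.

\section{A Review of Poisson Transversals and Symplectic Lie Algebroids}
\label{sec:review}

This section fixes the terminology.
Our main references are~\cite{We83} and~\cite{DZ}.
Unless we say otherwise, we work in any one of the smooth, real analytic and holomorphic categories, and Lie algebras are real or complex accordingly.
Lie algebroids have finite rank.

\subsection{Poisson Transversals}

A submanifold $N$ of a Poisson manifold $P$ is a \emph{Poisson transversal} if it is locally cut out by functions $\varphi_\alpha$ such that the matrix $C_{\alpha\beta}=\{\varphi_\alpha,\varphi_\beta\}$ is invertible along $N$.
It carries the \emph{Dirac bracket}
\begin{equation}
\label{eq:Dirac}
\{g,h\}_N=\Big(\{g,h\}-\sum\{g,\varphi_\alpha\}\,C^{\alpha\beta}\,\{\varphi_\beta,h\}\Big)\Big|_N,
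\end{equation}
where $(C^{\alpha\beta})$ is the inverse matrix.
A Poisson transversal in $N$ is a Poisson transversal in $P$, with the same Dirac bracket.

A submanifold through $x\in P$ which is complementary to the symplectic leaf is a Poisson transversal near $x$, and its bracket vanishes at $x$.
Up to isomorphism its germ does not depend on the choice, and it is called the \emph{transverse structure} at $x$.
Near $x$, the manifold $P$ is the product of the transverse structure and a symplectic manifold~\cite{We83}.
It follows that \emph{a Poisson transversal through $x$ has the same transverse structure at $x$ as $P$}.

At a zero $x$ of the Poisson structure, the \emph{isotropy Lie algebra} is $T_x^\ast P$, with $[\rmd g,\rmd h]=\rmd\{g,h\}$.
For the transverse structure of $\fg^\ast$ at $\xi$, it is the stabilizer $\fg_\xi$.
A \emph{Slodowy slice} is the transverse structure at a nilpotent element of $\fg^\ast\simeq\fg$, with $\fg$ semisimple.
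We allow $\fg=0$.

\subsection{Symplectic Lie Algebroids}

\begin{definition}
A \emph{symplectic Lie algebroid} is a Lie algebroid $A\to M$, with anchor $\rho$, together with a non-degenerate $\omega\in\Gamma(\wedge^2A^\ast)$ such that $\rmd_A\omega=0$.
It \emph{induces} the Poisson bracket
\begin{equation}
\label{eq:induced}
\{g,h\}=\sum\omega^{ij}\,\rho(a_i)(g)\,\rho(a_j)(h),
\end{equation}
where $(a_i)$ is a local frame and $(\omega^{ij})$ is the inverse of $(\omega(a_i,a_j))$.
\end{definition}

The \emph{Hamiltonian section} $X_g$ is defined by $\iota_{X_g}\omega=\rmd_Ag$.
The Cartan calculus gives
\begin{equation}
\label{eq:Ham}
\rho(X_g)=\{g,-\},\qquad[X_g,X_h]=X_{\{g,h\}}.
\end{equation}
So $\rmd g\mapsto X_g$ is a Lie algebroid morphism $T^\ast M\to A$.

\begin{remark}
\label{rem:orbit}
Let $S$ be the germ of the orbit of $A$ through $x$, and let $I$ be its ideal.
The vector fields $\rho(a_i)$ preserve $I$.
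By~\eqref{eq:induced}, $S$ is then a Poisson submanifold, it is induced by $A|_S$, and $\{I,I\}\subset I^2$.
In particular, if $x$ is a zero, the conormal space of $S$ at $x$ is an abelian ideal of the isotropy Lie algebra (cf.~\cite{Ran}).
If $\rho_x=0$, the Poisson structure vanishes to second order at $x$.
\end{remark}

\subsection{Twisted Duals}

Let $B$ be a Lie algebroid and $\gamma\in\Gamma(\wedge^2B^\ast)$ a cocycle.
The \emph{twisted dual} $B^\ast_\gamma$ is the manifold $B^\ast$ with the bracket
\begin{equation}
\label{eq:twisted}
\{b,b'\}=[b,b']+\gamma(b,b'),\qquad\{b,g\}=\rho(b)(g),\qquad\{g,h\}=0,
\end{equation}
where $b,b'\in\Gamma(B)$ are seen as fiberwise linear functions and $g,h$ are functions on the base.
The Jacobi identity for~\eqref{eq:twisted} is equivalent to $\rmd_B\gamma=0$.
Translation by a section $\theta$ of $B^\ast$ changes $\gamma$ by a coboundary.

For a Lie algebra $\fg$ with a $2$-cocycle $c$, we denote by $N(\fg,c)$ the transverse structure of $\fg^\ast_c$ at $0$.
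By translation, the transverse structure of $\fg_c^\ast$ at any other point is also of the form $N(\fg,c')$.
The cocycle identity
\begin{equation}
\label{eq:cocycle}
c([u,v],w)+c([v,w],u)+c([w,u],v)=0
\end{equation}
shows that the $c$-orthogonal $\fri^\perp$ of an ideal $\fri\subset\fg$ is a subalgebra.

\section{Induced Poisson Structures}
\label{sec:induced}

In this section we describe induced structures as Poisson transversals (Theorem~\ref{theor:characterization}).
As a consequence, the transitive algebroids give locally nothing but transverse structures in twisted duals of Lie algebras (Proposition~\ref{prop:transitive}).

\begin{lemma}
\label{lem:transversal}
Let $(A,\omega)$ induce the Poisson structure of $M$, and let $N\subset M$ be a Poisson transversal.
Then $A_N:=\rho^{-1}(TN)$, with the restriction of $\omega$, is a symplectic Lie algebroid inducing the Dirac bracket.
\end{lemma}

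\begin{proof}
Let $\varphi_\alpha$ cut out $N$.
Since $\omega(X_{\varphi_\alpha},X_{\varphi_\beta})=-C_{\alpha\beta}$, the sections $X_{\varphi_\alpha}$ span a symplectic subbundle of $A|_N$.
Its orthogonal is $A_N$.
So $A_N$ is a symplectic subbundle, and it is a Lie subalgebroid.
Extend a function on $N$ to a function $g$ such that all $\{g,\varphi_\alpha\}$ vanish on $N$.
Then $X_g|_N$ lies in $A_N$, so it is the Hamiltonian section of $g|_N$.
Hence $A_N$ induces the bracket $\{g,h\}|_N$, which is~\eqref{eq:Dirac}.
\end{proof}

The next construction is the prolongation of~\cite{dLMM}, with a twist.

\begin{lemma}
\label{lem:prolongation}
Let $B\to Q$ be a Lie algebroid and $p:B^\ast\to Q$ the projection.
Then $B^\ast_\gamma$ is induced by a symplectic Lie algebroid whose anchor has image $(Tp)^{-1}(\rho(B))$.
\end{lemma}

\begin{proof}
Consider the pull-back algebroid $p^!B=\{(v,b)\in TB^\ast\times B:Tp(v)=\rho(b)\}$, with anchor $(v,b)\mapsto v$.
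Its tautological $1$-form is $\theta_\xi(v,b)=\langle\xi,b\rangle$.
Set $\Omega=-\rmd\theta+p^\ast\gamma$, which is closed.
A local frame $b_i$ of $B$ gives fiber coordinates $\xi_i$, and the frame of $p^!B$ formed by the sections $(\rho(b_i),b_i)$ and $(\partial/\partial\xi_i,0)$.
In this frame
\begin{equation*}
\Omega=\begin{pmatrix}R&1\\-1&0\end{pmatrix},\qquad
\Omega^{-1}=\begin{pmatrix}0&-1\\1&R\end{pmatrix},\qquad
R_{ij}=\langle\xi,[b_i,b_j]\rangle+\gamma(b_i,b_j).
\end{equation*}
So~\eqref{eq:induced} becomes~\eqref{eq:twisted}.
\end{proof}

\begin{theorem}
\label{theor:characterization}
A Poisson manifold is induced by a symplectic Lie algebroid if and only if it is isomorphic to a Poisson transversal in the twisted dual of a Lie algebroid.
\end{theorem}

\begin{proof}
Such a transversal is induced, by Lemmas~\ref{lem:transversal} and~\ref{lem:prolongation}.
Conversely, let $(A,\omega)$ induce the Poisson structure of $M$.
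The zero section $M\subset A^\ast_\omega$ is cut out by a local frame $a_i$, and $\{a_i,a_j\}=\omega(a_i,a_j)$ along it.
So it is a Poisson transversal, and its Dirac bracket~\eqref{eq:Dirac} is~\eqref{eq:induced}.
\end{proof}

By Lemma~\ref{lem:transversal} and the splitting theorem, a Poisson structure is induced near a point if and only if its transverse structure there is induced.
The local question thus concerns germs at a zero only.

\begin{proposition}
\label{prop:transitive}
Let a Poisson structure be induced by $(A,\omega)$, with $\rho$ surjective at $x$.
Then its transverse structure at $x$ is isomorphic to $N(\fg,c)$ for some Lie algebra $\fg$ and cocycle $c$.
\end{proposition}

\begin{proof}
On a small ball $M$ around $x$ we have $A\simeq TM\times\fg$, by the splitting theorem for Lie algebroids~\cite[Chapter~8]{DZ}.
The complex of $A$ is $\Omega^\bullet(M)\otimes\wedge^\bullet\fg^\ast$.
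By the Poincar\'e lemma, $\omega$ is cohomologous to a cocycle $c_0\in\wedge^2\fg^\ast$.
Hence $A^\ast_\omega\simeq T^\ast M\times\fg^\ast_{c_0}$.
Now $M$ is a Poisson transversal in $A_\omega^\ast$, and $T^\ast M$ is symplectic.
So the transverse structure of $M$ at $x$ is that of $\fg^\ast_{c_0}$ at some point.
\end{proof}

\section{The Local Structure Theorem}
\label{sec:structure}

This section contains the main result of the paper.
We begin with its statement and its consequences, and we postpone the proof to Section~\ref{sec:proof}.

\subsection{Statement and Consequences}

\begin{theorem}[\textbf{Local Structure Theorem}]
\label{theor:structure}
Let $x$ be a zero of a Poisson structure which is induced near $x$.
Then its germ at $x$ satisfies at least one of the following conditions.
\begin{enumerate}
\item It is isomorphic to a Slodowy slice.
\item It is induced by a symplectic Lie algebroid whose anchor is not surjective at $x$.
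\end{enumerate}
\end{theorem}

In case (2), Remark~\ref{rem:orbit} provides a smaller induced germ, to which the theorem applies again.
This gives the following necessary condition, in which no algebroid appears.

\begin{corollary}
\label{cor:flag}
An induced germ $M$ at a zero $x$ contains a chain of germs of Poisson submanifolds $M=S_0\supsetneq S_1\supsetneq\cdots\supsetneq S_k\ni x$, with $k\geq0$, such that $S_k$ is a Slodowy slice and the ideal $I_j$ of $S_{j+1}$ in $S_j$ satisfies $\{I_j,I_j\}\subset I_j^2$.
\end{corollary}

\begin{corollary}
\label{cor:semisimple}
A Poisson germ at a zero with semisimple isotropy Lie algebra is induced if and only if it is linearizable.
\end{corollary}

\begin{proof}
Linear structures are induced, by Lemma~\ref{lem:prolongation}.
Conversely, a semisimple Lie algebra has no non-zero abelian ideal, so Remark~\ref{rem:orbit} excludes case (2).
The germ is therefore the Slodowy slice at some $e\in\fg$, and $\fg_e$ is semisimple.
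Since $e$ is central in $\fg_e$, we get $e=0$.
\end{proof}

\begin{example}
Weinstein's smooth non-linearizable structure with isotropy $\mathfrak{sl}_2(\bbR)$~\cite{We83} is not induced near its zero.
\end{example}

Polynomial examples come from Jacobian structures.
A function $f$ and a volume form $\vol$ in three variables define a Poisson structure $\pi_f$ by
\begin{equation*}
\{g,h\}\,\vol=\rmd f\wedge\rmd g\wedge\rmd h.
\end{equation*}
We always assume that $f(0)=0$ and that $0$ is a critical point of \emph{finite Milnor number}, i.e.~the partial derivatives generate an ideal of finite codimension in the formal power series.
Then $0$ is an isolated zero of $\pi_f$.

\begin{lemma}
\label{lem:simple}
The only germs of Poisson submanifolds of $\pi_f$ through $0$ are $\{0\}$ and the whole space.
\end{lemma}

\begin{proof}
A Poisson curve consists of zeros, so there is none.
Let $S=\{u=0\}$ be a Poisson surface.
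Away from $0$ its tangent plane is $\ker\rmd f$, so $f|_S=0$ and $f=uv$.
Since $\rmd f(0)=0$, we have $v(0)=0$.
The partial derivatives of $f$ then lie in the ideal $(u,v)$, which has infinite codimension.
This is a contradiction.
\end{proof}

\begin{corollary}
\label{cor:Jacobian}
Assume that the Hessian of $f$ at $0$ is degenerate and that $\pi_f$ is induced near $0$.
Then $\pi_f$ is induced by an algebroid whose anchor vanishes at $0$, and $f$ vanishes to order at least three.
\end{corollary}

\begin{proof}
Suppose that $\pi_f$ is the Slodowy slice at $e\in\fg$, and let $r$ be the rank of the complexification of $\fg$ (of $\fg$ itself in the holomorphic case).
Then $3=\dim\fg_e$ is at least $r$ and has the parity of $r$.
If $r=3$, then $e$ is regular and the transverse structure is zero, which is absurd.
If $r=1$, then $e=0$ and the isotropy Lie algebra is simple.
This is also impossible, because the dimension of its derived algebra is the rank of the Hessian.

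So we are in case (2) of Theorem~\ref{theor:structure}.
The orbit through $0$ is a point by Lemma~\ref{lem:simple}, and we conclude by Remark~\ref{rem:orbit}.
\end{proof}

\begin{example}
\label{ex:A2}
The function $f=xy+z^3$ gives the bracket~\eqref{eq:A2}.
By Corollary~\ref{cor:Jacobian} it is not induced near the origin, in any of the three categories.
In particular it is not a transverse structure to a coadjoint orbit of any Lie algebra.
Nor is it a quotient $\Sigma/G$ of a symplectic manifold by a free and proper symplectic action, since such a quotient is induced by $T\Sigma/G$.

In dimension three any multiple of a Poisson bivector by a function is Poisson.
Using a cut-off function, we see that every smooth $3$-manifold carries a Poisson structure which is not locally induced.
Products with symplectic manifolds give examples in all higher odd dimensions.
\end{example}

\subsection{Reduction along Abelian Ideals}
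\label{sec:proof}

The proof of Theorem~\ref{theor:structure} rests on two lemmas, each of which lowers the dimension of the Lie algebra in Proposition~\ref{prop:transitive}.

\begin{lemma}
\label{lem:abelian}
Assume that $\fg$ has a non-zero abelian ideal.
Then either $N(\fg,c)\simeq N(\fg',c')$ with $\dim\fg'<\dim\fg$, or $N(\fg,c)$ is induced by an algebroid whose anchor is not surjective at the base point.
\end{lemma}

\begin{proof}
Let $\fa$ be a minimal non-zero abelian ideal.
By~\eqref{eq:cocycle}, the kernel of $c|_\fa$ is an ideal of $\fg$.
So $c|_\fa$ is either non-degenerate or zero.
Set $\fh=\fa^\perp$, a subalgebra, and $\fa_0=\fa\cap\ker c$.
We regard elements of $\fg$ as functions on $\fg^\ast_c$.

\emph{First case: $c|_\fa$ is non-degenerate.}
Then $\fg=\fh\oplus\fa$.
The zero set $Z$ of $\fa$ is a Poisson transversal, because $\{u,u'\}=c(u,u')$ for $u,u'\in\fa$.
For $y\in\fh$ and $u\in\fa$, the function $\{y,u\}=[y,u]$ vanishes on $Z$.
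So the correction term in~\eqref{eq:Dirac} vanishes and $Z\simeq\fh^\ast_c$.
Hence $N(\fg,c)\simeq N(\fh,c|_\fh)$.

\emph{Second case: $c|_\fa=0$ and $\fa_0=0$.}
Then $\fa\subset\fh$, and $c$ descends to a cocycle $c'$ on $\fh/\fa$.
Let $\fn$ be a complement of $\fh$ in $\fg$.
The pairing $c:\fa\times\fn\to\bbR$ or $\bbC$ is non-degenerate; denote its matrix by $P$.
Along the zero set $Z$ of $\fa\oplus\fn$, the matrix of brackets of the constraints and its inverse have the form
\begin{equation*}
\begin{pmatrix}0&P\\-P^T&\ast\end{pmatrix},\qquad
\begin{pmatrix}\ast&\ast\\\ast&0\end{pmatrix}.
\end{equation*}
So $Z$ is a Poisson transversal.
For $y\in\fh$ the brackets $\{y,\fa\}$ vanish on $Z$.
Only the lower right block of the inverse can thus contribute to~\eqref{eq:Dirac}, and it is zero.
Hence $Z\simeq(\fh/\fa)^\ast_{c'}$ and $N(\fg,c)\simeq N(\fh/\fa,c')$.

\emph{Third case: $c|_\fa=0$ and $\fa_0\neq0$.}
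The formula $v_y(u)=[y,u]+c(y,u)$, for $y\in\fg$ and $u\in\fa$, defines an action of $\fg/\fa$ on $\fa^\ast$ by affine vector fields.
Let $B\to\fa^\ast$ be the action algebroid.
Choose a complement $\fs\simeq\fg/\fa$ of $\fa$, which identifies $\fg^\ast$ with $B^\ast$.
For $y,y'\in\fs$ and $u,u'\in\fa$ we have
\begin{equation*}
\{y,y'\}=[y,y']_\fs+\gamma(y,y'),\qquad\{y,u\}=v_y(u),\qquad\{u,u'\}=0,
\end{equation*}
where $\gamma(y,y')=[y,y']_\fa+c(y,y')$ is a function on $\fa^\ast$.
Thus $\fg^\ast_c=B^\ast_\gamma$.

The vectors $v_y(0)=c(y,-)|_\fa$ span the annihilator of $\fa_0$ in $\fa^\ast$.
So Lemma~\ref{lem:prolongation} gives an algebroid inducing $\fg^\ast_c$, whose anchor at $0$ has as image a proper subspace $H\subset\fg^\ast$.
This subspace contains the tangent space of the symplectic leaf.
If $N$ is complementary to that leaf, then $T_0N+H=\fg^\ast$, and so $T_0N\cap H\neq T_0N$.
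By Lemma~\ref{lem:transversal}, $N$ is induced by an algebroid whose anchor at $0$ has image $T_0N\cap H$.
\end{proof}

\begin{lemma}
\label{lem:Jordan}
Assume that $\fg$ is semisimple.
Then either $N(\fg,c)\simeq N(\fg',c')$ with $\dim\fg'<\dim\fg$, or $N(\fg,c)$ is a Slodowy slice.
\end{lemma}

\begin{proof}
By Whitehead's lemma $c$ is a coboundary.
So $N(\fg,c)$ is the transverse structure of $\fg^\ast\simeq\fg$ at some $\xi$.
If $\xi$ is nilpotent we are done.
Otherwise let $\xi_s\neq0$ be its semisimple part, let $\fl\neq\fg$ be the centralizer of $\xi_s$, and set $\fn=[\xi_s,\fg]$.
Then $\fg=\fl\oplus\fn$ orthogonally for the Killing form, $[\fl,\fn]\subset\fn$, and $\ad_\xi$ is invertible on $\fn$.
Hence the zero set of $\fn$ is a Poisson transversal near $\xi$, and its Dirac bracket is that of $\fl^\ast$.
We take $\fg'=\fl$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor:structure}]
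Assume that (2) fails.
By Proposition~\ref{prop:transitive} the germ is isomorphic to some $N(\fg,c)$.
Choose such a pair with $\dim\fg$ minimal.
By Lemma~\ref{lem:abelian}, $\fg$ has no non-zero abelian ideal, so it is semisimple.
By Lemma~\ref{lem:Jordan}, the germ is a Slodowy slice.
\end{proof}

\section{Isolated Zeros in Dimension Three}
\label{sec:three}

In this section everything is holomorphic.
Theorem~\ref{theor:structure} gives no information on a germ with zero linear part, for which the anchor may vanish at the base point.
We show that this does not happen at an isolated zero in dimension three.
First we check that there is no obstruction in dimension two.

\begin{proposition}
\label{prop:plane}
Every holomorphic Poisson germ on $\bbC^2$ is induced.
\end{proposition}

\begin{proof}
Write the bivector as $u\,\partial_x\wedge\partial_y$.
The cases $u=0$ and $u(0)\neq0$ are clear.
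Otherwise write $u=gh$, with $g$ a reduced equation of $\{u=0\}$.
By~\cite{Sa80}, the vector fields preserving $(g)$ form a free module with a basis $v_1,v_2$ such that $v_1\wedge v_2=g\,\partial_x\wedge\partial_y$.
They preserve each irreducible factor of $g$, so they also preserve $(h)$.
Hence $hv_1$ and $v_2$ span a Lie algebroid of rank two.
On it every $2$-form is closed, and the inverse of $hv_1\wedge v_2$ is the required form.
\end{proof}

\begin{theorem}
\label{theor:three}
A holomorphic Poisson germ on $\bbC^3$ with an isolated zero is induced by a symplectic Lie algebroid if and only if it is isomorphic to the germ of $\mathfrak{sl}_2(\bbC)^\ast$ at $0$.
\end{theorem}

\begin{example}
The Jacobian structure of $x^d+y^d+z^d$ is not induced for any $d\geq3$.
So there are counterexamples which vanish to arbitrarily high order.
\end{example}

We split the proof into lemmas.
By Malgrange's theorem (Appendix~\ref{sec:periods}, (A1)), a germ with an isolated zero is $\pi_f$ for some $f$ with an isolated critical point and some volume form $\vol$.
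If the Hessian of $f$ is non-degenerate, the isotropy Lie algebra is $\mathfrak{sl}_2(\bbC)$ and Corollary~\ref{cor:semisimple} applies.
By Corollary~\ref{cor:Jacobian}, it remains to exclude the following situation, which we assume until the end of the section:
\begin{quote}
\emph{$\pi_f$ is induced on a small ball $\mathbb{B}$ by $(A,\omega)$, with $\rho_0=0$, and $f$ vanishes to order exactly $m\geq3$.}
\end{quote}

\subsection{The Anchor}

\begin{lemma}
\label{lem:cubic}
If $m=3$, the cubic part of $f$ does not have an isolated critical point.
\end{lemma}

\begin{proof}
The fiber $A_0$ is a Lie algebra with a non-degenerate cocycle $\omega_0$, and it acts linearly on $\bbC^3$.
The quadratic part $\pi^{(2)}$ of $\pi_f$ is the image of $\omega_0^{-1}$ under this action.
Let $\fri$ be the kernel of the action, and set $\fg=\fri^\perp/(\fri\cap\fri^\perp)\subset\mathfrak{gl}_3(\bbC)$.
Then $\omega_0$ gives a non-degenerate cocycle $c$ on $\fg$, and the image of $\omega_0^{-1}$ in $\wedge^2(A_0/\fri)$ lies in $\wedge^2\fg$.

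Suppose that $\fg$ acts irreducibly.
Then $\fg$ is reductive, with $\fs=[\fg,\fg]\neq0$.
By~\eqref{eq:cocycle}, $\fs$ is $c$-orthogonal to the center.
Moreover $c|_\fs=\langle\xi,[-,-]\rangle$ for some $\xi$, whose stabilizer in $\fs$ is non-zero.
This contradicts the non-degeneracy of $c$.

So $\fg$ preserves a line or a plane, which is then a Poisson submanifold for $\pi^{(2)}$.
Since $\pi^{(2)}$ is the Jacobian structure of the cubic part of $f$, we conclude by Lemma~\ref{lem:simple}.
\end{proof}

\begin{lemma}
\label{lem:transitive}
After shrinking $\mathbb{B}$, the algebroid $A$ is transitive on $U=\mathbb{B}\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $D$ be the analytic set where $\rho$ is not surjective.
We may assume that all its components pass through $0$.
It is a union of orbits of $A$, hence of symplectic leaves, and the leaves in $U$ are open in the level sets of $f$.
So if $D\neq\{0\}$, then $D$ contains the normal surface $Y=\{f=0\}$.
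In that case the image of $\rho$ along $Y\setminus\{0\}$ is $TY$, and the vector fields $v_i=\rho(a_i)$ are tangent to $Y$.

The bivector $\pi_f$ trivializes $\wedge^2TY$ on $Y\setminus\{0\}$.
By normality, $v_i\wedge v_j=h_{ij}\,\pi_f$ on $Y$, with $h_{ij}$ holomorphic on $Y$.
By~\eqref{eq:induced}, the functions $h_{ij}$ generate the unit ideal, so one of them is a unit at $0$.
The corresponding $v_i,v_j$ are then a basis of the tangent sheaf of $Y$ near $0$, since this sheaf is reflexive.
By (A2), $Y$ is smooth, a contradiction.
\end{proof}

\subsection{Variation of the Symplectic Form}

For small $t\neq0$, let $F_t=\mathbb{B}\cap f^{-1}(t)$ be the Milnor fiber.
It is a simply connected symplectic leaf, with form $\pm\vol/\rmd f$.
Let
\begin{equation*}
s(t)=[\vol/\rmd f]\in H^2(F_t,\bbC),
\end{equation*}
and let $s'(t)$ be its derivative for the Gauss--Manin connection.

The cotangent algebroid restricts to a transitive algebroid $C_t=T^\ast\mathbb{B}|_{F_t}$, whose isotropy is spanned by the central section $\rmd f$.
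The curvature of a splitting of its anchor is $\kappa\otimes\rmd f$, where the closed $2$-form $\kappa$ represents $\pm s'(t)$, the variation of symplectic area~\cite{CF04}.
We use this in two ways.
\begin{enumerate}
\item[(V1)] Let a line bundle $E\to F_t$ be a representation of $C_t$ on which $\rmd f$ acts as a scalar $\mu$.
A splitting turns the representation into a connection with curvature $\pm\mu\kappa$.
Hence $2\pi i\,c_1(E)=\pm\mu\,s'(t)$.
\item[(V2)] For a transitive algebroid over $Q$, let $G_x$ be the simply connected group of its isotropy Lie algebra at $x$.
The kernel of the map from $G_x$ to the Weinstein groupoid is the image of the monodromy map $\pi_2(Q,x)\to G_x$~\cite{CF03}.
For $C_t$ this kernel is the group of periods of $s'(t)$~\cite{CF04}.
\end{enumerate}
In (V2) we use the underlying real Lie algebroids.

\begin{lemma}
\label{lem:flat}
The section $s$ is flat, i.e.~$s'=0$.
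\end{lemma}

\begin{proof}
Let $X=X_f$.
As $f$ is a Casimir, $\rho(X)=0$, and so $T=[X,-]$ is a vector bundle endomorphism of $A$ over $\mathbb{B}$.
By Lemma~\ref{lem:transitive}, $X$ has no zero on $U$ and $K=\ker\rho$ is a vector bundle on $U$.
We have $T(A)\subset K$.
Since $\rho_0=0$, the components of $X$ vanish to order at least $m$ at $0$, and so do the entries of $T$.

The algebroid $A$ acts on $K$ by brackets.
Through~\eqref{eq:Ham}, $C_t$ acts on $K|_{F_t}$, and $\rmd f$ acts as $T$.
This action commutes with $T$, because $[X_g,X]=0$ for all $g$.
So the characteristic polynomial of $T$ is constant on each $F_t$, and its coefficients are holomorphic functions of $f$.

\emph{First case: $T$ is nilpotent.}
Let $\tau$ be a period of $s'(t)$, and let $x\in F_t$.
By (V2), $\exp(\tau\,\rmd f)$ is trivial in the Weinstein groupoid of $C_t$.
Applying the morphism $C_t\to A|_U$, we see that $\exp(\tau X_x)$ is trivial in the Weinstein groupoid of $A|_U$.
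Since $\pi_2(U)=0$, it is already trivial in the simply connected group of $K_x$.

Suppose that $\tau\neq0$.
Then $\exp(\tau T)=1$ on $K_x$, with $T$ nilpotent, so $X_x$ is central in $K_x$.
By Ado's theorem~\cite[Chapter~I, \S7]{Bou}, $K_x$ has a faithful representation in which the center acts nilpotently.
In it $\exp(\tau X_x)=1$ forces $X_x=0$, a contradiction.
Hence all periods vanish and $s'=0$.

\emph{Second case: $T$ has an eigenvalue $\lambda(t)\not\equiv0$.}
Here $\lambda$ is a convergent Puiseux series; let $\nu$ be its order.
On a line along which $f$ vanishes to order $m$, we have $|T|=O(|f|)$.
So $\nu\geq1$.

Let $E_t\subset K|_{F_t}$ be the generalized eigenbundle of $\lambda(t)$, and let $k$ be its rank, which is constant for small $t\neq0$.
It is a representation of $C_t$.
The classes $e=c_1(E_t)$ form a flat multivalued section, and (V1) applied to $\det E_t$ gives
\begin{equation}
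\label{eq:sprime}
s'(t)=\pm\frac{2\pi i}{k\,\lambda(t)}\,e.
\end{equation}
It is enough to show that $e=0$, so suppose that $e\neq0$.
The section $s'$ is single-valued.
By~\eqref{eq:sprime}, the real class $e$ is therefore an eigenvector of the monodromy, and continuation around $t=0$ multiplies $\lambda$ by a constant.
This constant is $\exp(2\pi i\nu)$.

If $\nu=1$, then $\lambda$ is holomorphic in $t$.
The kernel of $(T-\lambda(f))^{\operatorname{rank}A}$ is then a coherent sheaf on a ball around $0$, and it restricts to $E_t$ on $F_t$.
Its determinant is a line bundle on that ball, so it is trivial.
Hence $e=0$, a contradiction.

If $\nu>1$, we integrate~\eqref{eq:sprime}.
The section $s$ has order $1-\nu<0$, and its principal part is a non-zero multiple of $e$.
By (A4), $1-\nu>-1$, so the monodromy eigenvalue of $e$ is not $1$.
By (A5), $e\in F^2$, and as $e$ is real, $e\in F^2\cap\overline{F^2}$.
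Being an eigenvector, $e$ is fixed by the unipotent part of the monodromy, so it lies in $W_2$.
But $F^2\cap\overline{F^2}\cap W_2=0$ in any mixed Hodge structure.
This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor:three}]
The structure $\mathfrak{sl}_2(\bbC)^\ast$ is induced by Lemma~\ref{lem:prolongation}.
For the converse we have to reach a contradiction in the situation above.

Choose a holomorphic $2$-form $\eta$ with $\rmd\eta=\vol$.
By (A3) and Lemma~\ref{lem:flat}, the geometric sections of $f\,\vol$ and of $\rmd f\wedge\eta$ both have derivative $s$.
Their periods tend to zero with $t$, by the flatness of $s$ and by (A4).
So the two sections coincide, and (A3) gives
\begin{equation*}
f\,\vol=\rmd f\wedge(\eta+\rmd\beta)
\end{equation*}
for some $1$-form $\beta$.
The vector field $v$ defined by $\iota_v\vol=\eta+\rmd\beta$ satisfies $v(f)=f$ and has divergence $1$.

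By (A6), in suitable coordinates $f$ is weighted homogeneous of degree $1$, with positive weights $w_1\geq w_2\geq w_3$.
The vector field $v-\sum w_ix_i\partial_i$ annihilates $f$.
The partial derivatives of $f$ form a regular sequence, so the coefficients of this vector field lie in the Jacobian ideal, and they vanish to order at least $m-1\geq2$.
Evaluating the divergence at $0$ gives $w_1+w_2+w_3=1$.

Suppose that $w_1>1/3$.
The $x_1$-axis is not critical, so $f$ contains a monomial $x_1^l$ or $x_1^lx_j$ with $j\neq1$.
This monomial has weight $1$ and degree at least three, so it is $x_1^2x_j$.
Then the weights are $(w_1,w_1,1-2w_1)$.
No monomial of degree at least three in $x_1,x_2$ has weight $1$, so $x_3$ divides $f$.
This is impossible at an isolated critical point.

Hence all weights equal $1/3$, and $f$ is a cubic form with an isolated critical point.
This contradicts Lemma~\ref{lem:cubic}.
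\end{proof}

\appendix

\section{Isolated Singularities and Their Periods}
\label{sec:periods}

This Appendix states the results from singularity theory used in Section~\ref{sec:three}.
Here $f$ is a holomorphic germ on $\bbC^3$ with an isolated critical point at $0$, and $f(0)=0$.
Its Milnor fibers $F_t$ are simply connected~\cite{Mil}.
The \emph{geometric section} of a holomorphic $3$-form $\Theta$ is $s[\Theta](t)=[\Theta/\rmd f]\in H^2(F_t,\bbC)$.
A general reference for (A3)--(A5) is~\cite{AGV}.

\begin{enumerate}
\item[(A1)] (Malgrange~\cite{Mal76}.)
An integrable holomorphic $1$-form whose zero set has codimension at least three is locally $h\,\rmd f$, with $h$ a unit.
We apply this to the contraction of a Poisson bivector on $\bbC^3$ with a volume form.
\item[(A2)] (Scheja--Storch~\cite{SS}.)
A complex analytic hypersurface germ with free tangent sheaf is smooth.
\item[(A3)] (Brieskorn~\cite{Br}, Sebastiani~\cite{Seb}.)
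We have $s[f\Theta]=t\,s[\Theta]$, and $s[\rmd f\wedge\eta]'=s[\rmd\eta]$ for every holomorphic $2$-form $\eta$.
Moreover $s[\Theta]=0$ if and only if $\Theta=\rmd f\wedge\rmd\beta$ for some holomorphic $1$-form $\beta$.
\item[(A4)] (Malgrange~\cite{Mal74}.)
In a flat multivalued frame, $s[\Theta]$ is a convergent series in $t^\alpha(\log t)^j$, with rational exponents $\alpha>-1$.
The least exponent which occurs is the \emph{order}, and the sum of the terms with that exponent is the \emph{principal part}.
The periods of $s[\rmd f\wedge\eta]$ tend to zero with $t$.
\item[(A5)] (Varchenko~\cite{Var}.)
The sum of the generalized eigenspaces of the monodromy on $H^2(F_t,\bbC)$, for the eigenvalues different from $1$, carries a mixed Hodge structure $(W,F)$.
Here $W$ is the weight filtration of the logarithm of the unipotent part of the monodromy, centered at $2$.
The subspace $F^2$ contains the principal part of every geometric section of order $\alpha\in(-1,0)$.
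\item[(A6)] (Saito~\cite{Sa71}.)
If $f$ belongs to its Jacobian ideal, then in suitable coordinates it is weighted homogeneous with positive weights.
\end{enumerate}

\end{document}
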